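\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}

\title[Multi-peak solutions with general nonlinearities]{Multi-peak solutions for planar Hamiltonian elliptic systems with general nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct positive multi-peak solutions of
$$-\eps^2\Delta u+V(x)u=g(v),\qquad -\eps^2\Delta v+V(x)v=f(u)\qquad\text{in }\R^2,$$
where $f,g\in C^1$ are positive, nondecreasing and $o(t)$ at zero. The peaks lie at any prescribed finite family of wells of $V$ and isolated critical sets of nonzero degree. For subcritical pairs $(f,g)$, we give a necessary and sufficient condition on the values of $V$ at the peaks. We also treat critical growth on the whole exponential critical hyperbola, and arbitrary growth when $V$ is small at the peaks. We assume no Ambrosetti--Rabinowitz condition, no monotonicity of $f(t)/t$ or $g(t)/t$, and no uniqueness or nondegeneracy for the limit system. In particular, this answers a question of Zhang, Yang, Zhang and Zhong.
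\end{abstract}
\maketitle

\section{Introduction and main results}

Standing waves $(\Psi_1,\Psi_2)=e^{-iE_0t/\eps}(u,v)$, with $u,v>0$, of the Schr\"odinger system
$$\begin{cases}
i\eps\partial_t\Psi_1=-\eps^2\Delta\Psi_1+(V(x)+E_0)\Psi_1-g(|\Psi_2|)\Psi_2/|\Psi_2|,\\
i\eps\partial_t\Psi_2=-\eps^2\Delta\Psi_2+(V(x)+E_0)\Psi_2-f(|\Psi_1|)\Psi_1/|\Psi_1|
\end{cases}$$
correspond in the plane to solutions of
\begin{equation}\label{P}
\begin{cases}
-\eps^2\Delta u+V(x)u=g(v)&\text{in }\R^2,\\
-\eps^2\Delta v+V(x)v=f(u)&\text{in }\R^2.
\end{cases}
\end{equation}
As $\eps\to0$, a peak at a point where $V=\mu$ is modelled on the limit system
\begin{equation}\label{L}
-\Delta u+\mu u=g(v),\qquad -\Delta v+\mu v=f(u)\qquad\text{in }\R^2.
\end{equation}

For a single equation, the limit problem is solvable under the essentially optimal conditions of \cite{BL,BGK}. Peaks have been obtained for such general nonlinearities at wells \cite{BJ} and at other stable critical points \cite{BT}; see also \cite{DPR}. The results for Hamiltonian systems, whose energy is strongly indefinite, require more structure. In dimension $N\ge3$ and for power-like nonlinearities, Ramos and Soares \cite{RS} treated global minima of $V$, Ramos and Tavares \cite{RT} several wells, and Ramos \cite{R} a critical point that need not be a minimum. Recently Guo \cite{Guo} constructed multi-peak solutions for pure powers, $N\ge2$, at nondegenerate critical points of a $C^4$ potential. That construction relies on the nondegeneracy of the ground state.

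In the plane, ground states of \eqref{L} with critical exponential growth were found in \cite{CT,DDZ}, and Cassani and Zhang \cite{CZ} obtained one peak at a global minimum of $V$. The work closest to ours is that of Zhang, Yang, Zhang and Zhong \cite{Z}. They construct peaks at several wells when $f',g'$ have subcritical exponential growth, $t^2f'(t)\ge(1+\delta)tf(t)>0$ for $t\neq0$ and likewise for $g$, and
\begin{equation}\label{H7}
|f(s)t|+|g(t)s|\le a(s^2+t^2)+C_a\bigl(f(s)s+g(t)t\bigr)\quad\text{for every }a>0.
\end{equation}
They dispense with \eqref{H7} for growth at most $e^{t^p}$, $p<2$. This leaves three questions, the first of which is the open problem (Q$_4$) of \cite{Z}.

\smallskip
{\it (Q$_1$) Is \eqref{H7} needed for general subcritical exponential growth?}

{\it (Q$_2$) Which condition on $f,g$ actually decides whether peaks exist, and what happens at and beyond critical growth?}

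{\it (Q$_3$) Can peaks be placed at degenerate saddles and maxima of $V$ when the ground states of \eqref{L} may be degenerate?}
\smallskip

Our standing assumptions are the following.

\smallskip
\noindent(V) $V\in C(\R^2)\cap L^\infty(\R^2)$ and $\inf V>0$.

\noindent(H) $f,g\in C^1([0,\infty))$ are nondecreasing, positive on $(0,\infty)$, and $o(t)$ as $t\to0$.
\smallskip

We put $f=g=0$ on $(-\infty,0)$ and let $F,G$ be the primitives vanishing at $0$. Solutions are understood in $H^2(\R^2)\times H^2(\R^2)$; nontrivial ones are then positive. A ground state is a nontrivial solution of least energy.

\begin{definition}\label{def}
Let $\M\ne\emptyset$ be a compact set on which $V\equiv\mu$, and write $\M^r=\{x:\dist(x,\M)<r\}$. We call $\M$ a \emph{stable set at level $\mu$} if, for some $r>0$, one of the following holds:

\noindent(S$_1$) $V>\mu$ in $\M^{2r}\setminus\M$;

\noindent(S$_2$) $V\in C^1(\M^{2r})$, $\nabla V\ne0$ in $\M^{2r}\setminus\M$, and $\deg(\nabla V,\M^r,0)\ne0$.
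\end{definition}

If $\Lambda$ is bounded and open and $\inf_\Lambda V<\inf_{\partial\Lambda}V$, the set of minimizers of $V$ in $\Lambda$ satisfies (S$_1$). Every isolated critical point of nonzero index satisfies (S$_2$).

Next we attach three numbers to $(f,g)$. The first is
\begin{equation}\label{mustar}
\mu_*=\mu_*(f,g):=\sup_{s,t>0}\frac{f(s)g(t)}{sf(s)-F(s)+tg(t)-G(t)}\in(0,\infty].
\end{equation}
Let $\sigma_f,\sigma_g$ be the inverse functions of $tf(t)$ and $tg(t)$ on $(0,\infty)$, and set $\Theta=\sigma_f\sigma_g$. The other two numbers are
$$\kappa:=\liminf_{\tau\to\infty}\frac{\Theta(\tau)}{\log\tau}\in[0,\infty],\qquad
\beta:=\limsup_{\tau\to\infty}\tau e^{-\Theta(\tau)/\kappa}\quad(\text{if }0<\kappa<\infty).$$
We consider levels $\mu>0$ satisfying one of the following conditions.

\smallskip
\noindent(A$_1$) (Subcritical growth.) $\kappa=\infty$ and $\mu<\mu_*$.

\noindent(A$_2$) (Critical growth.) $0<\kappa<\infty$ and $4\kappa\mu<\beta$.

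\noindent(A$_3$) (Arbitrary growth.) $\mu<\mu_0$, where $\mu_0>0$ is the constant of Lemma \ref{small}. It depends only on the restrictions of $f,g$ to $[0,2]$.

\begin{theorem}\label{main}
Assume (V) and (H). Let $\M_1,\dots,\M_k$, $k\ge1$, be disjoint stable sets at levels $\mu_1,\dots,\mu_k$, and let each $\mu_i$ satisfy (A$_1$), (A$_2$) or (A$_3$). Then for all small $\eps>0$ there are a positive solution $(\varphi_\eps,\psi_\eps)$ of \eqref{P} and points $\xi_{i,\eps}$ with $\dist(\xi_{i,\eps},\M_i)\to0$ such that the following hold.

\noindent(i) As $\eps\to0$,
$$\Bigl\|(\varphi_\eps,\psi_\eps)(\eps\,\cdot)-\sum_{i=1}^kz_{i,\eps}(\cdot-\xi_{i,\eps}/\eps)\Bigr\|_{H^2\times H^2}\to0,$$
where $z_{i,\eps}$ belongs to a fixed compact set of positive radial solutions of \eqref{L} with $\mu=\mu_i$. These are ground states if $\mu_i$ satisfies (A$_1$) or (A$_2$).

\noindent(ii) $\varphi_\eps(x)+\psi_\eps(x)\le C\sum_ie^{-c|x-\xi_{i,\eps}|/\eps}$, with $C,c>0$ independent of $\eps$.

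\noindent(iii) For a small fixed $r>0$, each of $\varphi_\eps$, $\psi_\eps$, $\varphi_\eps+\psi_\eps$ attains its maximum over $\M_i^r$, and only at points $\xi_{i,\eps}+o(\eps)$. If $V$ is locally H\"older continuous, each of these maximum points is unique, and $\varphi_\eps+\psi_\eps$ has exactly $k$ local maximum points in $\R^2$.
\end{theorem}

\begin{theorem}\label{limit}
Assume (H) and let $\mu>0$.

\noindent(1) If $\mu\ge\mu_*$, then \eqref{L} has no positive solution.

\noindent(2) Under (A$_1$) or (A$_2$), the radial ground states of \eqref{L} form a nonempty compact set. Under (A$_3$), \eqref{L} has a positive solution.

Consequently, if $\kappa=\infty$, solutions as in Theorem \ref{main} exist at given disjoint stable sets if and only if $\max_i\mu_i<\mu_*$.
\end{theorem}

\begin{remark}
For $f=g$, the inequality $\mu<\mu_*$ is the Berestycki--Lions condition that $F(s)>\mu s^2/2$ for some $s$. In general, if $f(t)\ge l_1t$ and $g(t)\ge l_2t$ for large $t$, then $\mu_*\ge\sqrt{l_1l_2}$. Moreover $\kappa=\infty$ in each of the following cases:
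\begin{itemize}
\item $f,g=O(e^{\alpha t^2})$ for every $\alpha>0$;
\item $f=O(e^{t^p})$ and $g=O(e^{t^q})$ with $1/p+1/q>1$;
\item $g=O(e^{\alpha t})$ for some $\alpha>0$, and $f$ is arbitrary.
\end{itemize}
So the hypotheses of \cite[Theorems 1.1, 1.4 and 1.6]{Z} imply (H), and (A$_1$) at every value of $V$. Theorem \ref{main} therefore removes \eqref{H7}, which answers (Q$_1$). It also removes the differential inequalities and the growth conditions on $f',g'$. It includes the asymptotically linear case, in which \cite{Z} obtains one peak.
\end{remark}

\begin{remark}
For $f=t^2e^{t^p}$ and $g=t^2e^{t^q}$ with $1/p+1/q=1$, we have $\kappa=1$ and $\beta=\infty$, so (A$_2$) holds at every level. If $f,g$ both have critical growth with exponent $\alpha_0$, and the lower limits of $tf(t)e^{-\alpha_0t^2}$ and $tg(t)e^{-\alpha_0t^2}$ at infinity are at least $\beta_0$, then (A$_2$) holds when $\beta_0>4\mu/\alpha_0$. The corresponding condition in \cite{CZ} is $\beta_0>2e\mu/\alpha_0$. On the other hand, \cite{CZ} allows merely continuous $f,g$, and \cite{Guo} proves local uniqueness and an index formula for powers. We do not address these points.
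\end{remark}

\begin{remark}
We use the dual variational method (see \cite{BDT}), the monotonicity trick of Struwe and Jeanjean \cite{J}, and a Lyapunov--Schmidt reduction in the tradition of \cite{FW,Li,Guo}. The idea of passing an optimal mountain pass path through a solution comes from Jeanjean and Tanaka \cite{JT}. The trade-off between the growth rates of $f$ and $g$ appears in \cite{CT,DDR}. Two further ingredients make the present generality possible.

(1) An $L^\infty$ estimate below the energy $4\pi\kappa$, based on Chebyshev's integral inequality, replaces the Trudinger--Moser inequality.

(2) The radial kernel at a ground state has dimension at most one. We keep one extra parameter for each peak and show that the ground states minimize the reduced energy in that parameter. This replaces nondegeneracy.
\end{remark}

Section 2 contains the functional framework. Section 3 treats the autonomous systems and proves Theorem \ref{limit}. Section 4 describes a neighborhood of the ground states, and Section 5 proves Theorem \ref{main}.

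\section{Variational setting}

Let $E=H^2(\R^2)^2$, with norm $\|\cdot\|$, and $\LL=L^2(\R^2)^2$, with inner product $\langle\cdot,\cdot\rangle$. Their radial subspaces are $E_{rad}$ and $\LL_{rad}$. We write $|\cdot|_p$ for the $L^p$ norm. Inequalities between pairs are componentwise.

After the scaling $x\mapsto\eps x$, the energy of \eqref{P} is
$$I_\eps(z)=\int_{\R^2}\bigl[\nabla u\nabla v+V(\eps x)uv-F(u)-G(v)\bigr],\qquad z=(u,v)\in E.$$
We identify its derivative with $I_\eps'(z)=A_\eps z-N(z)\in\LL$, where
$$A_\eps z=\bigl(-\Delta v+V(\eps x)v,\,-\Delta u+V(\eps x)u\bigr),\qquad N(z)=(f(u),g(v)).$$
Replacing $V(\eps x)$ by $\mu$ defines $I_\mu$ and $A_\mu$. The operators $A_\eps:E\to\LL$ and their inverses are bounded uniformly in $\eps$. Since $E$ embeds in the continuous functions vanishing at infinity, $N:E\to\LL$ is $C^1$, $N'$ is uniformly continuous on bounded sets, and each $N'(z):E\to\LL$ is compact. No growth condition is needed here. By the maximum principle, nontrivial zeros of $I_\eps'$ are positive.

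We have $A_\mu^{-1}(a_1,a_2)=(K_\mu*a_2,K_\mu*a_1)$, where $K_\mu(x)=K_1(\sqrt\mu x)$ is the fundamental solution of $-\Delta+\mu$. It is positive, strictly radially decreasing and in $L^2$, with integral $1/\mu$. As $r\to0$, $2\pi K_1(r)=\log(2/r)-\gamma_E+o(1)$, where Euler's constant satisfies $\gamma_E<\log2$. Hence
\begin{equation}\label{K}
K_\mu(r)\ge\frac1{4\pi}\log\frac1{\mu r^2}\quad\text{when $\mu r^2$ is small.}
\end{equation}

\subsection{The truncated problem}
For $n\in\mathbb N$ put
$$\chi_n(t)=\int_0^t\min\{1,(n+1-\tau)_+\}\,d\tau,\qquad f_n=f\circ\chi_n,\qquad g_n=g\circ\chi_n,$$
and let $f_\infty=f$, $g_\infty=g$. These pairs satisfy (H). Moreover $f_n\le f_{n+1}\le f$ and $f_n=f$ on $(-\infty,n]$, and likewise for $g$. For finite $n$, the functions $f_n,g_n$ are bounded and $0\le f_n',g_n'\le L_0=L_0(n)$.

When we speak of \emph{problem $n$}, the symbols $f,g,F,G,N,I_\mu$ refer to the pair $(f_n,g_n)$. The quantities $\sigma_f,\sigma_g,\Theta,\kappa,\beta$ always refer to the original pair.

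\subsection{The dual functional}
Consider problem $n<\infty$. Let $F^*,G^*:\R\to[0,\infty]$ be the Legendre transforms of $F,G$, so that $F^*(f(s))=sf(s)-F(s)$. Define
$$J(a)=\int_{\R^2}\bigl[F^*(a_1)+G^*(a_2)\bigr]-\frac12\langle A_\mu^{-1}a,a\rangle,\qquad
c_{\mu,n}=\inf_{\gamma\in\Gamma}\sup_{[0,1]}J\circ\gamma\in[0,\infty],$$
where $\Gamma=\{\gamma\in C([0,1],\LL_{rad}):\gamma(0)=0,\ J(\gamma(1))<0\}$. The level $c_{\mu,n}$ is nonincreasing in $n$.

The map $N$ is Lipschitz on $\LL$, and $(z,w)\mapsto N'(z)w$ is continuous from $\LL\times\LL$ to $\LL$. So, although $J$ may be infinite, $\tilde J=J\circ N$ is $C^1$ on $\LL$, with
\begin{equation}\label{Jprime}
\tilde J'(z)w=\langle\mathcal R(z),N'(z)w\rangle,\qquad \mathcal R(z):=z-A_\mu^{-1}N(z).
\end{equation}
For $z\in E$, expanding the quadratic term gives
\begin{equation}\label{JI}
\mathcal R(z)=A_\mu^{-1}I_\mu'(z),\qquad
\tilde J(z)=I_\mu(z)-\tfrac12\langle A_\mu^{-1}I_\mu'(z),I_\mu'(z)\rangle.
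\end{equation}

\begin{lemma}\label{level}
(1) If $\mu<\mu_*(f_n,g_n)$, then $c_{\mu,n}<\infty$.

\noindent(2) Under (A$_1$) or (A$_2$), $c_{\mu,n}<4\pi\kappa$ for large $n$.
\end{lemma}

\begin{proof}
For $s,t>0$, consider the path $r\mapsto a_r=(f(s),g(t))1_{B_r}$. Then
\begin{equation}\label{disc}
J(a_r)=\pi r^2\bigl[sf(s)-F(s)+tg(t)-G(t)\bigr]-f(s)g(t)\iint_{B_r\times B_r}K_\mu(x-y).
\end{equation}
The double integral is $\pi r^2(1/\mu+o(1))$ as $r\to\infty$. This proves (1), and (2) under (A$_1$).

Assume (A$_2$). Fix $q\in(1,3)$ with $4\kappa\mu q<\beta$. There are arbitrarily large $\tau$ such that
$$\kappa':=\Theta(\tau)\Big/\log\frac{\tau}{4\kappa\mu q}<\kappa.$$
Take $s=\sigma_f(\tau)$, $t=\sigma_g(\tau)$ and $n>s,t$, and let $m=\pi r^2\tau$ range over $[0,12\pi\kappa]$. For $x\in B_r$, the mean of $\log|x-y|$ over $y\in B_r$ is at most $\log r$. Thus \eqref{K} and \eqref{disc} give, for large $\tau$,
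$$J(a_r)\le2m-\frac{m^2}{4\pi\Theta(\tau)}\log\frac{\pi\tau}{\mu m}.$$
For $m\le4\pi\kappa q$, this is at most $2m-m^2/(4\pi\kappa')\le4\pi\kappa'$. On $[4\pi\kappa q,12\pi\kappa]$, it is at most $2m-m^2/(4\pi\kappa)+o(1)$ as $\tau\to\infty$. The last expression is at most $4\pi\kappa(2q-q^2)+o(1)<4\pi\kappa$, and it is negative at $m=12\pi\kappa$.
\end{proof}

\section{The autonomous systems}

\subsection{A priori estimates}
For $1\le n\le\infty$ and $0\le\theta\le\mu/4$, put $\tilde f(t)=f_n(t)+\theta t$ and $\tilde g(t)=g_n(t)+\theta t$. Let $\mathcal S(\mu,n,\theta)$ be the set of nontrivial solutions in $E_{rad}$ of
\begin{equation}\label{aux}
-\Delta u+\mu u=\tilde g(v),\qquad-\Delta v+\mu v=\tilde f(u).
\end{equation}
They are classical, and they are positive because $z=\sum_{j\ge0}\theta^jA_\mu^{-j-1}(f_n(u),g_n(v))$.

We use the following case of the theorem of Busca and Sirakov \cite[Theorem 1]{BS}. If $\tilde f,\tilde g\in C^1$ are nondecreasing and $\tilde f'(0)\tilde g'(0)<\mu^2$, then each component of a positive solution of \eqref{aux} vanishing at infinity is radial about some point, with negative radial derivative. Hence $u',v'<0$ for $r>0$ whenever $(u,v)\in\mathcal S(\mu,n,\theta)$. By \eqref{tail} below and interior estimates, $u,v$ and their gradients decay exponentially.

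\begin{lemma}\label{poh}
Let $z=(u,v)\in\mathcal S(\mu,n,\theta)$. Its energy equals $\int\nabla u\nabla v>0$, and $\Delta u(0),\Delta v(0)<0$. If $\theta=0$ and $(s,t)=z(0)$, then in problem $n$
\begin{equation}\label{nec}
sf(s)-F(s)+tg(t)-G(t)<f(s)g(t)/\mu.
\end{equation}
\end{lemma}

\begin{proof}
Let $W(r)=\tilde F(u)+\tilde G(v)-\mu uv$, where $\tilde F,\tilde G$ are the primitives of $\tilde f,\tilde g$. The equations give
$$(u'v'+W)'=-2u'v'/r,\qquad\bigl(r^2(u'v'+W)\bigr)'=2rW.$$
Hence $W(0)>0$ and $\int_{\R^2}W=0$. The latter identity gives the energy. Next, $u(0)=\int K_\mu\tilde g(v)<\tilde g(v(0))/\mu$, so $\Delta u(0)<0$. Similarly $\Delta v(0)<0$. Finally, the right side of \eqref{nec} minus the left side equals
$$W(0)+(f(s)-\mu t)(g(t)-\mu s)/\mu>0.\qedhere$$
\end{proof}

\begin{lemma}\label{outer}
Let $0<\underline\mu\le\mu\le\overline\mu$ and $\theta\le\underline\mu/4$. Let $(u,v)\in\mathcal S(\mu,n,\theta)$ have energy at most $\mathcal E$. There are $\delta,\omega,C>0$ and $R_0\ge2$, depending only on $f,g,\underline\mu,\overline\mu,\mathcal E$, such that
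$$(u+v)(0)>\delta,\qquad u+v\le\delta e^{-\omega(r-R_0)}\ \ (r\ge R_0),\qquad\int_{B_{R_0}}\bigl[\tilde f(u)+\tilde g(v)\bigr]\le C.$$
For fixed $n<\infty$, the set of all such triples $(\mu,\theta,z)$ is compact in $\R^2\times E$.
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1)$ with $f(t),g(t)\le\underline\mu t/4$ on $[0,\delta]$. Put $\omega^2=\underline\mu/2$ and $w=u+v$. Where $w\le\delta$ we have $-\Delta w+\omega^2w\le0$. So $w(0)>\delta$. If $R$ is defined by $w(R)=\delta$, comparison gives
\begin{equation}\label{tail}
w(r)\le\delta e^{-\omega(r-R)}\qquad(r\ge R).
\end{equation}

We bound $R$. Assume $R\ge2$ and, say, $u(R)\ge\delta/2$. Integrating over a unit disc internally tangent to $\partial B_R$, we get $v(R)\ge\pi K_{\overline\mu}(2)f(\delta/2)$. Thus $u(R),v(R)\ge\delta_1$ for a uniform $\delta_1>0$. Define $\ell$ by $\delta e^{-\omega\ell}=\delta_1/2$. By \eqref{tail}, the function $p=-u'$ satisfies $p(r_1)\ge\delta_1/(2\ell)$ at some $r_1\in[R,R+\ell]$. Moreover
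$$-p''-p'/r+(\mu+r^{-2})p=-\tilde g'(v)v'\ge0.$$
If $b>0$ and $b^2\ge b+\overline\mu+1$, then $e^{-br}$ is a subsolution for this operator on $r\ge1$. Hence $p(r)\ge p(r_1)e^{-b(r-r_1)}$ for $r\ge r_1$. The same argument applies to $-v'$. So $-u',-v'\ge\delta_2$ on $[R+\ell,R+\ell+1]$ for a uniform $\delta_2>0$. Lemma \ref{poh} now gives $2\pi\delta_2^2R\le\mathcal E$, and so $R\le R_0$.

The integral bound follows from
$$\delta\ge w(R_0)\ge K_{\overline\mu}(2R_0)\int_{B_{R_0}}\bigl[\tilde f(u)+\tilde g(v)\bigr].$$
For fixed $n<\infty$, we also have $(\mu-\theta)w(0)\le\sup f_n+\sup g_n$. Interior estimates and the uniform decay give compactness in $\LL$, and the equations then give it in $E$. Limits are nontrivial because $w(0)>\delta$.
\end{proof}

\begin{lemma}\label{inner}
Let $\mu>0$ and $\mathcal E<4\pi\kappa$. There is $M$, independent of $n$, such that $u,v\le M$ for every $(u,v)\in\mathcal S(\mu,n,0)$ of energy at most $\mathcal E$.
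\end{lemma}

\begin{proof}
All constants below are independent of $n$ and of the solution. The functions
$$P(r)=\int_0^rg_n(v)\rho\,d\rho,\qquad Q(r)=\int_0^rf_n(u)\rho\,d\rho$$
are nondecreasing, and they are bounded on $(0,R_0]$ by Lemma \ref{outer}. We have $-ru'=P-\mu\int_0^ru\rho\,d\rho$, and similarly for $v$. Hence $u,v\le C(1+|\log r|)$ on $(0,1]$, and there
$$0\le P+ru'\le Cr,\qquad0\le Q+rv'\le Cr,\qquad PQ\le r^2u'v'+C_1r.$$
Fix $\alpha\in(0,2)$ and $r_0\in(0,1)$ with $\mathcal E':=\mathcal E/(2\pi)+C_1r_0<\alpha\kappa$. Chebyshev's inequality for the nondecreasing functions $P,Q$ and the measure $d\rho/\rho$ gives, for $r<r_0$,
\begin{equation}\label{cheb}
\begin{aligned}
(u(r)-u(r_0))(v(r)-v(r_0))&\le\int_r^{r_0}P\frac{d\rho}\rho\int_r^{r_0}Q\frac{d\rho}\rho\\
&\le\log\frac{r_0}r\int_r^{r_0}PQ\frac{d\rho}\rho\le\mathcal E'\log\frac1r.
\end{aligned}
\end{equation}

Let $r_f$ be the least $r\in(0,r_0]$ with $f_n(u(r))\ge r^{-\alpha}$, or $r_0$ if there is none. Define $r_g$ in the same way from $g_n(v)$. By symmetry we may assume $r_g\le r_f$. On $(0,r_f)$ we have $-rv'\le Q\le r^{2-\alpha}/(2-\alpha)$, so
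\begin{equation}\label{v0}
v(0)\le v(r_f)+(2-\alpha)^{-2}.
\end{equation}

We claim that $\tau=r_f^{-\alpha}$ is bounded. If $\tau$ is large, then $r_g\le r_f<r_0$, and so $f(u(r_f))\ge\tau$ and $g(v(0))\ge r_g^{-\alpha}\ge\tau$. In particular $u(r_f),v(0)>1$, whence $u(r_f)\ge\sigma_f(\tau)$ and $v(0)\ge\sigma_g(\tau)$. By \eqref{cheb} and \eqref{v0},
$$(\sigma_f(\tau)-C)(\sigma_g(\tau)-C)\le(\mathcal E'/\alpha)\log\tau.$$
As $\tau\to\infty$, both $\sigma_f$ and $\sigma_g$ tend to infinity, so the left side is $(1+o(1))\Theta(\tau)$. Since $\mathcal E'/\alpha<\kappa$, the claim follows.

Thus $r_f$ is bounded below, and \eqref{v0} bounds $v(0)$. Finally $\mu u(0)\le g(v(0))$.
\end{proof}

\begin{lemma}\label{small}
There is $\mu_0\in(0,\mu_*(f_1,g_1))$ such that $u,v<1$ whenever $\mu<\mu_0$ and $(u,v)\in\mathcal S(\mu,1,0)$.
\end{lemma}

\begin{proof}
Put $M_1=\max\{f(2),g(2)\}$, $m_1=\min\{f(1/2),g(1/2)\}$ and $\rho^2=2/M_1$. By \eqref{K}, we can take $\mu_0$ so small that $\pi\rho^2m_1K_{\mu_0}(2\rho)>1$.

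If the assertion fails, there is $x$ with, say, $u(x)=1\ge v(x)$. If $|x|\ge\rho$, then $u\ge1$ on a disc of radius $\rho$ having $x$ on its boundary. If $|x|<\rho$, then $-\Delta u\le M_1$ gives $u\ge1-M_1\rho^2/4=1/2$ on $B_\rho$. In either case $v(x)\ge\pi\rho^2m_1K_\mu(2\rho)>1$, a contradiction.
\end{proof}

\subsection{Ground states of the truncated system}
In this subsection we consider problem $n<\infty$. For $z\in\mathcal S(\mu,n,0)$ and $\rho\in\R$, put
$$z_\rho(x)=z\bigl((|x|-\rho)_+\bigr).$$
This is a $C^1$ curve in $\LL_{rad}$ with $\dot z_\rho\ge0$, and $z_\rho\to0$ as $\rho\to-\infty$.

\begin{lemma}\label{path}
The function $\tilde J(z_\rho)$ is nondecreasing for $\rho\le0$, nonincreasing for $\rho\ge0$, and negative for large $\rho$. In particular $I_\mu(z)\ge c_{\mu,n}$.
\end{lemma}

\begin{proof}
For $\rho>0$ we have $z_\rho=\max_{|y|\le\rho}z(\cdot+y)$. The map $A_\mu^{-1}N$ preserves order and fixes every translate of $z$. Hence $\mathcal R(z_\rho)\le0$. For $\rho<0$ we have $z_\rho=\min_{|y|\le|\rho|}z(\cdot+y)$, so $\mathcal R(z_\rho)\ge0$. The monotonicity follows from \eqref{Jprime}.

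As $\rho\to\infty$, $|z_\rho-z(0)1_{B_\rho}|_2=O(\rho^{1/2})$. So \eqref{disc} and \eqref{nec} show that $\rho^{-2}\tilde J(z_\rho)$ has a negative limit. Thus $N(z_\rho)$ yields a path in $\Gamma$, on which the maximum of $J$ is $\tilde J(z)=I_\mu(z)$.
\end{proof}

We recall \cite[Theorem 1.1]{J}. Let $\mathcal A-\lambda\mathcal B$ be $C^1$ functionals on a Banach space, where $\mathcal B\ge0$ is coercive and $\lambda$ ranges over an interval in $(0,\infty)$. Suppose that, for each $\lambda$, the mountain pass level between two fixed points exceeds the values at those points. Then for almost every $\lambda$ there is a bounded Palais--Smale sequence at that level.

\begin{lemma}\label{exist}
If $c_{\mu,n}<\infty$, the radial ground states of problem $n$ form a nonempty compact subset of $E$, and their energy is $c_{\mu,n}$.
\end{lemma}

\begin{proof}
By Lemmas \ref{outer} and \ref{path}, it suffices to find a nontrivial solution of energy at most $c_{\mu,n}$. Fix $\gamma\in\Gamma$ with $\bar c:=\sup J\circ\gamma<\infty$. For $\theta>0$ and $\nu\in(1/2,1)$, set
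$$H_\theta(u,v)=F(u)+G(v)+\tfrac\theta2(u^2+v^2),\qquad
J_{\theta,\nu}(a)=\nu\int H_\theta^*(a)-\tfrac12\langle A_\mu^{-1}a,a\rangle.$$
The gradient of $H_\theta^*$ is Lipschitz, and $H_\theta^*(a)\ge|a|^2/(2L_0+2\theta)$. So $J_{\theta,\nu}\in C^1(\LL_{rad})$. Also $J_{\theta,\nu}\le J$.

If $|a|_2$ is small, then $\zeta=\nu^{-1}A_\mu^{-1}a$ is small in $L^\infty$, so $H_\theta(\zeta)\le\theta|\zeta|^2$. Young's inequality then gives
$$J_{\theta,\nu}(a)\ge\frac\nu2\int\bigl[H_\theta^*(a)-H_\theta(\zeta)\bigr]\ge\frac\nu2\Bigl(\frac1{2L_0+2\theta}-\frac{4\theta}{\mu^2}\Bigr)|a|_2^2.$$
For small $\theta$, the quoted theorem therefore applies with $\lambda=1-\nu$ and endpoints $0$ and $\gamma(1)$. For almost every $\nu$ we obtain a bounded Palais--Smale sequence $a_j$ at a level in $(0,\bar c]$.

Put $z_j=\nabla H_\theta^*(a_j)$ and $\zeta_j=\nu^{-1}A_\mu^{-1}a_j$. Then $\zeta_j$ is bounded in $E_{rad}$, and $z_j-\zeta_j\to0$ in $\LL$. Since $a_j=N(z_j)+\theta z_j$, we get
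$$(\nu A_\mu-\theta)\zeta_j=N(\zeta_j)+o(1)\quad\text{in }\LL.$$
The map $N:E_{rad}\to\LL$ is compact, because bounded sets of $E_{rad}$ decay uniformly and $f,g=o(t)$. As $\theta<\nu\mu$, a subsequence of $\zeta_j$ converges in $E$. Its limit $z\ne0$ solves $\nu A_\mu z=N(z)+\theta z$. Then $z(\sqrt\nu\,\cdot)\in\mathcal S(\nu\mu,n,\theta)$, and its energy is $\nu^{-2}J_{\theta,\nu}(\nu A_\mu z)\le\nu^{-2}\bar c$.

Now let $\theta\to0$, $\nu\to1$ and $\bar c\to c_{\mu,n}$, and use the compactness in Lemma \ref{outer}.
\end{proof}

The next inequality will be used in place of nondegeneracy.

\begin{lemma}\label{ineq}
Let $z$ be a radial ground state of problem $n$. There is $C>0$ such that
$$c_{\mu,n}\le I_\mu(\zeta)+C|I_\mu'(\zeta)|_2^2\quad\text{for all }\zeta\in E_{rad}\text{ near }z.$$
\end{lemma}

\begin{proof}
Write $c=c_{\mu,n}$ and $w=\dot z_0=(|\nabla u|,|\nabla v|)$. We have $\nabla u=K_\mu*(g'(v)\nabla v)$, and the nonzero radial field $g'(v)\nabla v$ does not point in a fixed direction. Hence $|\nabla u|<K_\mu*(g'(v)|\nabla v|)$ everywhere, and similarly for $v$. Therefore
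$$-2b:=\langle w-A_\mu^{-1}N'(z)w,\,N'(z)w\rangle<0.$$
Put $\zeta_\rho=\zeta+z_\rho-z$. As $(\zeta,\rho)\to(z,0)$, we have in $\LL$
$$N'(\zeta_\rho)\dot z_\rho=N'(z)w+o(1),\qquad
\mathcal R(\zeta_\rho)=\mathcal R(\zeta)+\rho\bigl(w-A_\mu^{-1}N'(z)w+o(1)\bigr).$$
By \eqref{Jprime}, $\frac d{d\rho}\tilde J(\zeta_\rho)=O(|\mathcal R(\zeta)|_2)-(2b+o(1))\rho$. So there is $\rho_0>0$ such that, for $|\rho|\le\rho_0$ and $\zeta$ near $z$,
\begin{equation}\label{quad}
\tilde J(\zeta_\rho)\le\tilde J(\zeta)+C|\mathcal R(\zeta)|_2|\rho|-\tfrac b2\rho^2\le\tilde J(\zeta)+C'|\mathcal R(\zeta)|_2^2.
\end{equation}
Taking $\zeta=z$ gives $\tilde J(z_{\pm\rho_0})<c$. Hence, for $\zeta$ close enough to $z$, $\tilde J<c$ on the two segments $[z_{\pm\rho_0},\zeta_{\pm\rho_0}]$.

Follow $z_\rho$ for $|\rho|\ge\rho_0$ and $\zeta_\rho$ for $|\rho|\le\rho_0$, and join the pieces by these segments. The image under $N$ gives a path in $\Gamma$. By Lemma \ref{path}, the supremum of $J$ outside its middle piece is less than $c$. Thus $c\le\max_{|\rho|\le\rho_0}\tilde J(\zeta_\rho)$. Now apply \eqref{quad} and \eqref{JI}.
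\end{proof}

\subsection{Proof of Theorem \ref{limit}}
Part (1) follows from \eqref{nec} with $n=\infty$. Indeed, the two components of a positive solution are radial by \cite{BS}, and they have the same center because $u=K_\mu*g(v)$.

Assume (A$_1$) or (A$_2$). By Lemma \ref{level}, $\mathcal E=c_{\mu,n_0}<4\pi\kappa$ for some $n_0$. Take $M$ from Lemma \ref{inner}. For $n>\max\{n_0,M\}$, problem $n$ has ground states by Lemma \ref{exist}, and they are bounded by $M$. They therefore solve \eqref{L} and every other such problem, so $c_{\mu,n}$ is constant for these $n$. Every solution of \eqref{L} is bounded, and so it solves problem $n$ for large $n$. Hence \eqref{L} and these problems have the same ground states.

Under (A$_3$), Lemmas \ref{level}, \ref{small} and \ref{exist} show that problem $1$ has ground states, and that all of them solve \eqref{L}. This proves (2). The last assertion follows from (1) and Theorem \ref{main}, whose proof does not use it.\qed

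\section{Reduction near the ground states}

Let $\mu$ satisfy (A$_1$), (A$_2$) or (A$_3$). Fix $n$ as in the preceding proof, using the first choice whenever (A$_1$) or (A$_2$) holds. All ground states of problem $n$ have $u,v<n$, so the truncated and original functionals agree near them in $E$. We work with problem $n$, and put
$$c=c_{\mu,n},\qquad\mathcal L_z=A_\mu-N'(z).$$
The operator $\mathcal L_z:E\to\LL$ is symmetric and Fredholm of index zero. The first two lemmas adapt familiar arguments: comparison of initial values for radial systems (cf.\ \cite{D}), and the Perron--Frobenius principle.

\begin{lemma}\label{ode}
There is $r_0>0$ with the following property. Let $\alpha_1,\alpha_2$ be continuous radial functions with values in $[0,L_0]$. If $\zeta\in E_{rad}\setminus\{0\}$ solves $A_\mu\zeta=(\alpha_1\zeta_1,\alpha_2\zeta_2)$, then $\zeta_1+\zeta_2$ has no zero in $B_{r_0}$.
\end{lemma}

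\begin{proof}
The vector $Y=(\zeta_1,-\zeta_2)$ solves the Volterra equation
$$Y(r)=Y(0)+\int_0^r\rho\log\frac r\rho\begin{pmatrix}\mu&\alpha_2\\\alpha_1&\mu\end{pmatrix}Y(\rho)\,d\rho.$$
If $Y(0)\ge0$, Picard iteration gives $Y\ge Y(0)$. Since $Y$ vanishes at infinity, this forces $Y(0)=0$ and then $Y\equiv0$. The case $Y(0)\le0$ is excluded in the same way. So $\zeta_1(0)\zeta_2(0)>0$, and $|\zeta_1(0)+\zeta_2(0)|\ge|Y(0)|$. The equation also gives $|Y(r)-Y(0)|\le C(\mu,L_0)r^2|Y(0)|$ for $r\le1$. The lemma follows.
\end{proof}

\begin{lemma}\label{odd}
Let $z\in\mathcal S(\mu,n,0)$ and let $e$ be a unit vector. Every $\zeta\in\ker\mathcal L_z$ that is odd under the reflection $x\mapsto\bar x$ in $e^\perp$ is a multiple of $\partial_ez$.
\end{lemma}

\begin{proof}
On $\Pi=\{x\cdot e>0\}$, let $T$ be the operator with the positive symmetric kernel $K_\mu(x-y)-K_\mu(x-\bar y)$. With $\alpha_1=f'(u)$ and $\alpha_2=g'(v)$, we have $\zeta_1=T(\alpha_2\zeta_2)$ and $\zeta_2=T(\alpha_1\zeta_1)$. The pair $w=-\partial_ez$ is positive on $\Pi$ and solves the same equations. Hence
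$$\int_\Pi\alpha_1w_1|\zeta_1|\le\int_\Pi\alpha_1w_1T(\alpha_2|\zeta_2|)=\int_\Pi\alpha_2w_2|\zeta_2|\le\int_\Pi\alpha_1w_1|\zeta_1|.$$
Equality holds throughout, and $\alpha_1w_1\not\equiv0$. So $\alpha_2\zeta_2$ does not change sign in $\Pi$. Consequently either $\zeta=0$ or $\zeta_1$ has no zero in $\Pi$. Apply this alternative to $\zeta-tw$, with $t$ chosen to make the first component vanish at a point of $\Pi$.
\end{proof}

\begin{lemma}\label{profile}
There are a radial pair $h\in C_c^\infty(\R^2)^2$, a nonempty compact set $\mathcal G$ of radial ground states of problem $n$, and $d>0$ with the following properties. Put
$$\Sigma=\{\langle h,z\rangle:z\in\mathcal G\},\qquad
\mathcal O=\{(m,s):|m-\mu|\le d,\ \dist(s,\Sigma)\le d\}.$$
There is a $C^1$ map $(Z,\lambda)$ from a neighborhood of $\mathcal O$ to $E_{rad}\times\R$ such that, on $\mathcal O$, we have $Z_1,Z_2<n$ and:

\noindent(1) $I_m'(Z)=\lambda h$ and $\langle h,Z\rangle=s$. Moreover $Z(\mu,s)\in\mathcal G$ for $s\in\Sigma$.

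\noindent(2) The function $\phi(m,s)=I_m(Z(m,s))$ satisfies $\partial_m\phi=\int Z_1Z_2>0$. Moreover $\phi(\mu,s)=c$ for $s\in\Sigma$, and $\phi(\mu,s)>c$ for $s\notin\Sigma$.

\noindent(3) $\langle\Delta h,Z\rangle<0$. With $h_0=h$, $h_1=\partial_1h$ and $h_2=\partial_2h$, the map
$$(\zeta,t)\mapsto\Bigl(A_m\zeta-N'(Z)\zeta-\sum_{j=0}^2t_jh_j,\ (\langle h_j,\zeta\rangle)_{j=0}^2\Bigr)$$
is an isomorphism from $E\times\R^3$ onto $\LL\times\R^3$.
\end{lemma}

\begin{proof}
{\bf Step 1.} We take $h=(\eta,\eta)$, where $\eta\in C_c^\infty(B_r)$ is radial and nonincreasing, $\int\eta=1$, and $r\le r_0$. There are two cases.

{\bf Case 1:} $\mathcal L_z$ is invertible on $E_{rad}$ for some radial ground state $z$. Let $\mathcal G=\{z\}$ and $B=N'(z)$. On radial functions,
$$\mathcal L_z^{-1}=A_\mu^{-1}+A_\mu^{-1}(B+B\mathcal L_z^{-1}B)A_\mu^{-1}.$$
We have $|A_\mu^{-1}h|_2\le\sqrt2|K_\mu|_2$ and $\langle h,A_\mu^{-1}h\rangle\ge2K_\mu(2r)$. So we can fix $r$ so small that $\langle h,\mathcal L_z^{-1}h\rangle>0$.

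{\bf Case 2:} every radial ground state has a nontrivial radial kernel. Let $\mathcal G$ be the set of all radial ground states. By Lemma \ref{ode}, $\langle h,\zeta\rangle\ne0$ for every nonzero radial $\zeta\in\ker\mathcal L_z$, $z\in\mathcal G$. That lemma also applies to the difference of two radial solutions. Hence $z\mapsto\langle h,z\rangle$ is injective on $\mathcal G$.

In both cases, for $z\in\mathcal G$ and $(\zeta,t)\in E_{rad}\times\R$,
\begin{equation}\label{border}
\mathcal L_z\zeta=th,\quad\langle h,\zeta\rangle=0\quad\Longrightarrow\quad(\zeta,t)=0.
\end{equation}
This is clear in Case 1. In Case 2, pairing with a nonzero radial kernel element gives $t=0$, and then $\zeta=0$.

Thus the map $(z,\lambda,m)\mapsto(I_m'(z)-\lambda h,\,m,\,\langle h,z\rangle)$, between the radial spaces, is a local diffeomorphism at each point of the compact set $\mathcal G\times\{0\}\times\{\mu\}$. It is also injective on this set. It is therefore a diffeomorphism on a neighborhood of the set. Its inverse defines $(Z,\lambda)$ and proves (1).

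{\bf Step 2.} Differentiating the constraint gives $\partial_s\phi=\lambda$ and $\partial_m\phi=\int Z_1Z_2$. The latter is positive for small $d$. At $(\mu,s_0)$ with $s_0\in\Sigma$, we have
$$\mathcal L_Z\partial_sZ=(\partial_s\lambda)h,\qquad\langle h,\partial_sZ\rangle=1.$$
In Case 1 this gives $\partial_s^2\phi=\langle h,\mathcal L_Z^{-1}h\rangle^{-1}>0$, and (2) follows.

In Case 2, pairing with the kernel gives $\partial_s\lambda=0$. So $y(s)=c-\phi(\mu,s)$ is $o(|s-s_0|^2)$. By Lemma \ref{ineq}, $y\le C(y')^2$ near $s_0$. Suppose that $y(s_1)>0$, with $\ell=|s_1-s_0|$ small. Wherever $y>0$ we have $|(\sqrt y)'|\ge1/(2\sqrt C)$. Hence $y$ keeps increasing as we move from $s_1$ in its direction of increase. After a distance $\ell$, we reach a point $s_2$ with
$$|s_2-s_0|\le2\ell,\qquad y(s_2)\ge\ell^2/(4C).$$
This is impossible for small $\ell$. So $\phi(\mu,\cdot)\ge c$ on an open neighborhood of $\Sigma$. At a point of equality we have $\lambda=\partial_s\phi=0$. Then $Z$ is a ground state, and so $s\in\Sigma$. This proves (2).

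{\bf Step 3.} After decreasing $d$, it suffices to prove (3) for $m=\mu$ and $Z=z\in\mathcal G$. First, $\langle\Delta h,z\rangle=-\int\nabla\eta\nabla(u+v)<0$. By symmetry,
\begin{equation}\label{sym}
\langle h_j,\partial_lz\rangle=-\tfrac12\delta_{jl}\langle\Delta h,z\rangle\qquad(j=0,1,2,\ l=1,2).
\end{equation}
The operator in (3) has index zero. Let $(\zeta,t)$ be in its kernel. Pairing with $\partial_lz$ gives $t_1=t_2=0$. Averaging over rotations and using \eqref{border}, we see that $t_0=0$ and that $\zeta$ has zero radial part.

For each $e$, the part of $\zeta$ that is odd with respect to $e^\perp$ is a multiple of $\partial_ez$, by Lemma \ref{odd}. It is also orthogonal to $\partial_eh$, so it vanishes by \eqref{sym}. Thus $\zeta$ is radial, and $\zeta=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We return to the original $f,g$. Apply Lemma \ref{profile} at each $\mu_i$, obtaining $h^i$, $\mathcal G_i$, $\Sigma_i$, $d_i$, $Z^i$, $\lambda^i$, $\phi_i$ and $c_i$. Fix $r\le\min_id_i$ so small that Definition \ref{def} holds for every $\M_i$, the sets $\M_i^{2r}$ are disjoint, and $|V-\mu_i|\le d_i$ on $\M_i^{2r}$. The parameters are
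$$p=(\xi,s)\in\mathcal P:=\prod_i\M_i^r\times\prod_i\Sigma_i^r,$$
where $\Sigma_i^r$ is the open $r$-neighborhood of $\Sigma_i$. Put $y_i=\xi_i/\eps$, $h_{ij}=h^i_j(\cdot-y_i)$, and
$$z^0=\sum_iZ^i(\cdot-y_i),\qquad t^0_{ij}=\lambda^i\delta_{j0},\qquad\Phi_0(p)=\sum_i\phi_i(V(\xi_i),s_i).$$
Here $Z^i$ and $\lambda^i$ are evaluated at $(V(\xi_i),s_i)$. All limits as $\eps\to0$ are uniform in $p$.

\subsection{Finite-dimensional reduction}

\begin{lemma}\label{LS}
For small $\eps$, there is a $C^1$ map $p\mapsto(z,t)=(z_{\eps,p},t_{\eps,p})\in E\times\R^{3k}$ such that
\begin{equation}\label{proj}
I_\eps'(z)=\sum_{i,j}t_{ij}h_{ij},\qquad\langle h_{ij},z\rangle=s_i\delta_{j0},
\end{equation}
and $\|z-z^0\|+|t-t^0|\to0$. With $\omega^2=\frac12\inf V$,
\begin{equation}\label{decay}
|z(x)|+|\nabla z(x)|\le C\sum_ie^{-\omega|x-y_i|}.
\end{equation}
\end{lemma}

\begin{proof}
Write \eqref{proj} as $\mathcal F(z,t)=0$ in $\LL\times\R^{3k}$. The profiles $Z^i$ range over a compact subset of $E$, so their tails are uniformly small. The distances between the $y_i$ tend to infinity. Also $V(\xi_i+\eps x)-V(\xi_i)\to0$ boundedly and locally uniformly. Since $f,g$ are locally Lipschitz, Lemma \ref{profile}(1) gives $\mathcal F(z^0,t^0)\to0$.

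The derivative $D\mathcal F(z^0,t^0)$ has index zero. We claim that it has a uniformly bounded inverse. Otherwise, along a sequence $\eps\to0$, there are parameters $p$ and pairs $(\zeta,\hat t)$ with
$$\|\zeta\|+|\hat t|=1,\qquad D\mathcal F(z^0,t^0)(\zeta,\hat t)\to0.$$
Pass to a subsequence along which $p$ and $\hat t$ converge and each $\zeta(\cdot+y_i)$ converges weakly. The limit of $(\zeta(\cdot+y_i),(\hat t_{ij})_j)$ lies in the kernel of the operator of Lemma \ref{profile}(3), so it is zero. Thus $\hat t\to0$, and $\zeta(\cdot+y_i)\to0$ in $L^2_{loc}$. Since $N'(z^0)$ is uniformly small far from the $y_i$, we get $N'(z^0)\zeta\to0$ in $\LL$. Hence $A_\eps\zeta\to0$ and $\|\zeta\|\to0$, a contradiction.

By the uniform continuity of $N'$, the contraction principle gives a unique zero of $\mathcal F$ in a ball of fixed radius about $(z^0,t^0)$. Its distance from the center is $o(1)$. The center is continuous in $p$, and $\mathcal F$ is $C^1$ in $(p,z,t)$. So the zero is $C^1$ in $p$, by uniqueness and the implicit function theorem. This uses no derivative of $V$.

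Fix $R$ large. Outside $\bigcup_iB_R(y_i)$, the $h_{ij}$ vanish and $w=|u|+|v|$ is small. There Kato's inequality gives
\begin{equation}\label{sub}
-\Delta w+\omega^2w\le0.
\end{equation}
Comparison with $C\sum_ie^{-\omega|x-y_i|}$ and interior estimates prove \eqref{decay}.
\end{proof}

\begin{lemma}\label{reduced}
Let $\Phi_\eps(p)=I_\eps(z_{\eps,p})$. Then $\Phi_\eps\to\Phi_0$ uniformly. If $\M_i$ satisfies (S$_2$), then
\begin{equation}\label{grad}
\nabla_{\xi_i}\Phi_\eps=\partial_m\phi_i(V(\xi_i),s_i)\,\nabla V(\xi_i)+o(1).
\end{equation}
For small $\eps$, if $\nabla\Phi_\eps(p)=0$, then $I_\eps'(z_{\eps,p})=0$.
\end{lemma}

\begin{proof}
The first assertion follows from $\|z-z^0\|\to0$ and the separation of the profiles. Differentiating the constraints in \eqref{proj} gives
\begin{equation}\label{mult}
\partial_{s_i}\Phi_\eps=t_{i0},\qquad
\eps\,\partial_{\xi_{i,l}}\Phi_\eps=\sum_{j=0}^2t_{ij}\langle\partial_lh_{ij},z\rangle.
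\end{equation}
For $j,l=1,2$, we have $\langle\partial_lh_{ij},z\rangle=\frac12\delta_{jl}\langle\Delta h^i,Z^i\rangle+o(1)$. This matrix is invertible, so $t=0$ at a critical point.

For \eqref{grad}, take $\chi\in C_c^\infty(\M_i^{2r})$ equal to $1$ on $\M_i^{3r/2}$. By \eqref{proj} and \eqref{mult},
$$\eps\,\partial_{\xi_{i,l}}\Phi_\eps=-\langle I_\eps'(z),\chi(\eps\,\cdot)\partial_lz\rangle
=\eps\int\chi(\eps x)(\partial_lV)(\eps x)\,uv+O(e^{-c/\eps}).$$
Here we integrated by parts and used \eqref{decay} on the terms containing $\nabla\chi$. The last integral equals $\partial_lV(\xi_i)\int Z^i_1Z^i_2+o(1)$, as required.
\end{proof}

\subsection{Critical points of the reduced functional}

\begin{lemma}\label{crit}
For each $\delta\in(0,r)$ and all small $\eps$, the function $\Phi_\eps$ has a critical point with $\dist(\xi_i,\M_i)\le\delta$ and $\dist(s_i,\Sigma_i)\le\delta$ for every $i$.
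\end{lemma}

\begin{proof}
{\bf Step 1.} Let $\mathcal D$ be the set of indices for which (S$_1$) fails, so that (S$_2$) holds. Write $p=(a,b)$, where $b=(\xi_i)_{i\in\mathcal D}$ and $a$ collects the other variables. For $\delta'\le\delta$, put
$$X=\prod_{i\notin\mathcal D}\M_i^\delta\times\prod_{i=1}^k\Sigma_i^\delta,\qquad Y=\prod_{i\in\mathcal D}\M_i^{\delta'}.$$
Fix $a^*\in\prod_{i\notin\mathcal D}\M_i\times\prod_i\Sigma_i$. If $b\in\prod_{i\in\mathcal D}\M_i$, then Lemma \ref{profile}(2) and (S$_1$) give $\Phi_0(a,b)>\sum_ic_i=\Phi_0(a^*,b)$ for $a\in\partial X$. So we can fix $\delta'$ such that, for small $\eps$,
\begin{equation}\label{trap}
\max_{\overline Y}\Phi_\eps(a^*,\cdot)<\min_{\partial X\times\overline Y}\Phi_\eps.
\end{equation}
If $\mathcal D=\emptyset$, then $\Phi_\eps$ has an interior minimum in $X$, and we are done.

{\bf Step 2.} Let $\mathcal D\ne\emptyset$, and put
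$$\alpha=\frac{\delta'}4\min\bigl\{|\nabla V(x)|:\ \delta'/2\le\dist(x,\M_i)\le\delta',\ i\in\mathcal D\bigr\}>0.$$
Choose $\rho\in(0,\delta'/2)$ such that the oscillation of $V$ on each $U_i=\{\dist(\cdot,\M_i)\le\rho\}$ is less than $\alpha$.

Suppose that $\eps$ is small and that $\Phi_\eps$ has no critical point in $\overline X\times\overline Y$. Approximate $\nabla\Phi_\eps$ on this set by a smooth compactly supported field $T$. By \eqref{grad}, we can arrange that on $\overline X\times\overline Y$ we have $T\cdot\nabla\Phi_\eps>0$ and
\begin{equation}\label{angle}
T_{\xi_i}\cdot\nabla V(\xi_i)>\tfrac12|T_{\xi_i}||\nabla V(\xi_i)|\quad\text{if }i\in\mathcal D\text{ and }\dist(\xi_i,\M_i)\ge\rho.
\end{equation}
Let $(a(\tau),b(\tau))$ be the trajectory of $-T$ starting at $(a^*,b)$. The set
$$\Omega=\{(\tau,b):\ \tau\ge0,\ b([0,\tau])\subset Y\}$$
is relatively open in $[0,\infty)\times\R^{2|\mathcal D|}$. As long as $b(\tau)\in\overline Y$, \eqref{trap} keeps $a(\tau)$ in $X$, and $\Phi_\eps$ decreases at a rate bounded below. Hence $\Omega$ is bounded. Define a continuous map by
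$$\mathcal H(\tau,b)=\frac{b-b(\tau)}\tau\quad(\tau>0),\qquad\mathcal H(0,b)=T_b(a^*,b).$$

{\bf Step 3.} We claim that $\mathcal H\ne0$ on the relative boundary of $\Omega$. For $\tau=0$ this follows from \eqref{angle}. A boundary zero with $\tau>0$ would give, for some $i\in\mathcal D$, a closed curve $\xi_i(\cdot)$ in $\overline{\M_i^{\delta'}}$ that meets $\partial\M_i^{\delta'}$. By \eqref{angle},
$$\frac d{d\tau}V(\xi_i)<-\frac12|\nabla V(\xi_i)||\dot\xi_i|\quad\text{outside }U_i.$$
So the closed curve must meet $U_i$. Its periodic extension then contains an arc that meets $\partial\M_i^{\delta'}$, has both endpoints in $U_i$, and otherwise avoids $U_i$. This arc has length at least $\delta'/2$ in the region $\dist(\cdot,\M_i)\ge\delta'/2$. Thus $V$ drops by at least $\alpha$ along it, contrary to the choice of $\rho$. The claim is proved.

The slices of $\Omega$ are empty for large $\tau$. By homotopy invariance of the degree, $\deg(\mathcal H(0,\cdot),Y,0)=0$. But \eqref{angle}, a linear homotopy and excision give
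$$\deg(\mathcal H(0,\cdot),Y,0)=\prod_{i\in\mathcal D}\deg(\nabla V,\M_i^r,0)\ne0.$$
This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Letting $\delta\to0$ slowly in Lemma \ref{crit}, we obtain critical points $p_\eps$ with $\dist(\xi_{i,\eps},\M_i)\to0$ and $\dist(s_{i,\eps},\Sigma_i)\to0$. By Lemma \ref{reduced}, $z_\eps=z_{\eps,p_\eps}$ is a nontrivial zero of $I_\eps'$. So $(\varphi_\eps,\psi_\eps)=z_\eps(\cdot/\eps)$ is a positive solution of \eqref{P}.

The distance in $E$ from $Z^i(V(\xi_{i,\eps}),s_{i,\eps})$ to $\mathcal G_i$ tends to zero. Together with Lemma \ref{LS}, this gives (i). Assertion (ii) is \eqref{decay}.

For (iii), take any sequence $\eps\to0$. Along a subsequence, $z_\eps(\cdot+y_i)$ converges locally uniformly to some $(u,v)\in\mathcal G_i$. Each of $u$, $v$, $u+v$ has its only maximum at the origin. With \eqref{decay}, this locates the maximum points at $\xi_{i,\eps}+o(\eps)$.

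If $V$ is locally H\"older continuous, Schauder estimates give convergence in $C^2_{loc}$. The origin is the only critical point of each of $u$, $v$, $u+v$. It is nondegenerate by radial symmetry and Lemma \ref{poh}. Hence, for fixed $R$ and small $\eps$, each component of $z_\eps$, and their sum, has exactly one critical point in $\overline{B_R(y_i)}$. Outside these balls the sum is strictly subharmonic by \eqref{sub}, so it has no further local maximum.
\end{proof}

\end{document}
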